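\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TMAJ}{\mathsf{3\textrm{-}MAJ}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\fr}{{\circ}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\pl}{{\oplus}}
\newcommand{\mi}{{\ominus}}
\newcommand{\Z}{\mathbf{0}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\etal}{\textit{et al.}}

\title{A nearly tight lower bound for the randomized decision tree\\
complexity of recursive majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a randomized decision tree computing the recursive 3-majority
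function of height $h$ with error $\delta$ makes at least
$(1-2\delta)\cdot 2.648^h$ queries in expectation on some input. The best
published lower bound, due to G\"o\"os and Jayram (CCC'16), has base $2.596$,
and the algorithm of Magniez, Nayak, Santha, Sherman, Tardos, and Xiao makes
$O(2.64944^h)$ queries. In terms of the number $n=3^h$ of variables, the two
bounds now share the exponent $0.886\ldots$ to three decimal places. The proof
is a potential argument. It accounts both for what an algorithm saves by
suspending the evaluation of a subformula and for what it pays to be able to do
so.
\end{abstract}

\section{Introduction}

A \emph{deterministic decision tree} learns about an unknown string
$x\in\{0,1\}^n$ by querying one bit at a time, choosing each query in view of
the earlier answers, and then outputs a bit. A \emph{randomized decision tree}
is a distribution over deterministic ones. Its cost on $x$ is the expected
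number of queries. For a boolean function $f$, let $\rR_\delta(f)$ be the least
worst-case cost of a randomized decision tree that, on every $x$, outputs $f(x)$
with probability at least $1-\delta$.

For the complete binary tree of $\mathsf{NAND}$ gates, this quantity was
determined by Saks and Wigderson~\cite{SW} for zero error, and by
Santha~\cite{San} for bounded error. The next natural example has remained open
since~\cite{SW}. It is Boppana's function $\TMAJ_h$, computed by the complete
ternary tree of height $h$ with a majority gate at each internal node.
Evaluating the children of each node in random order costs $(8/3)^h$, but it is
better to move back and forth between subformulae. The fastest published
algorithm, due to Magniez, Nayak, Santha, Sherman, Tardos, and Xiao~\cite{MNS},
gives $\rR_0(\TMAJ_h)=O(2.64944^h)$.

The base of the lower bound was raised to $7/3$ by Jayram, Kumar, and
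Sivakumar~\cite{JKS}, and to $2.55$ by Leonardos~\cite{Leo}. Magniez
\etal~\cite{MNS} proved $\rR_\delta(\TMAJ_h)\ge(1/2-\delta)\cdot2.57143^h$, and
G\"o\"os and Jayram~\cite{GJ} reached the base $2.596$ by studying conical
juntas. Recently Al-Dhalaan and Ben-David~\cite{AB} showed that
$\rR_0(\TMAJ_h)^{1/h}$ and $\rR_{1/3}(\TMAJ_h)^{1/h}$ converge to a common
limit. They record $[2.596,\,2.650]$ as the known range for it.

We shorten this range by a factor of more than $35$.

\begin{theorem}\label{thm:main}
For all $h\ge0$ and $\delta\in[0,1/2]$,
\[
\rR_\delta(\TMAJ_h)\quad\ge\quad(1-2\delta)\cdot2.648^h\enspace.
\]
\end{theorem}

The factor $1-2\delta$ is the right one, since an algorithm may answer at random
with probability $2\delta$ and run a zero-error algorithm otherwise. Together
with the algorithm of~\cite{MNS}, the theorem gives the following.

\begin{corollary}
The growth rate of the randomized complexity of $\TMAJ_h$ lies in
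$[2.648,\,2.64944]$. With $n=3^h$, the complexity $\rR_\delta(\TMAJ_h)$ is
$\Omega((1-2\delta)n^{0.8863})$ and $O((1-2\delta)n^{0.8869})$.
\end{corollary}

We do not determine the growth rate exactly, and we do not improve the upper
bound.

\textbf{New lower bound.}
The algorithm of~\cite{MNS} often evaluates one child of a node and then
suspends that node, which it may never have to finish. This option is not free.
Evaluating one child and then completing the node costs about $0.24\%$ more than
evaluating the node by the interleaved procedure of~\cite{MNS}. A lower bound
this close to the algorithm has to account for the saving and for the overhead,
against decision trees that may switch between subformulae after every query.

We describe the knowledge that a decision tree has about a subformula by a
mixture of seven \emph{types}, and we measure the remaining work by three
potentials. Two of them bound the cost conditioned on the value of the
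subformula. The third bounds the unconditioned cost, and is slightly larger than
their sum. The mixture may change only through certain \emph{steps}, some of
which carry a \emph{charge} representing the overhead. We call this data a
\emph{ledger}. The main work is to build a ledger for a node out of ledgers for
its children, gaining a factor of $2.648$. The verification reduces to small
tables and needs no computer.

\textbf{Earlier techniques.}
The hard distribution is that of~\cite{JKS}. Costs that depend on the value of a
subformula go back to~\cite{SW}, and were applied to majority in~\cite{Leo}.
Multilinear composition of certificates is used in~\cite{GJ}. Our types and
their prices are modelled on the states and costs of the algorithm
of~\cite{MNS}. The leading term of our potential is inspired by the analysis of
Gittins indices by Whittle~\cite{Whi} and Weber~\cite{Web}; see also Jacka,
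Warren, and Windridge~\cite{JWW} for a single majority gate with diffusions as
inputs. The proof of Theorem~\ref{thm:main} does not rely on any result from
these works.

\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ledger} defines
ledgers and derives the lower bound from an inductive step, which is proved in
Section~\ref{sec:step}. Section~\ref{sec:end} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\lambda=2.648$, and $z^+=\max(z,0)$.

\subsection{The Hard Distribution}

The set $\cH_h^b$ of \emph{$b$-hard} inputs is defined recursively. We put
$\cH_0^b=\{b\}$. For $h>0$, the set $\cH_h^b$ consists of the triples of hard
inputs of height $h-1$ in which exactly two members have value $b$. Both sets
have the same size $N_h$, where $N_0=1$ and $N_h=3N_{h-1}^3$. The \emph{hard
distribution} is uniform on $\cH_h^0\cup\cH_h^1$.

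\subsection{Distributional Complexity}

For a deterministic decision tree $T$, let $\cost(T)$ and $\err(T)$ be its
expected number of queries and its error probability for $\TMAJ_h$ under the
hard distribution. We prove that every $T$ satisfies
\begin{equation}\label{eq:dist}
\cost(T)\quad\ge\quad(1-2\,\err(T))\,\lambda^h\enspace.
\end{equation}
Averaging over the trees in a randomized algorithm then gives
Theorem~\ref{thm:main}. We may assume that no tree repeats a query.

\subsection{Transcripts}

A \emph{transcript} $\gamma$ is a sequence of distinct queries together with
their answers. Its \emph{counts} $v(\gamma)$ and $u(\gamma)$ are the numbers of
$0$-hard and $1$-hard inputs consistent with it. A further query leads to one of
two transcripts $\gamma0$ and $\gamma1$. The \emph{drop} of a function $\Phi$ at
this query is
\[
\partial\Phi\quad=\quad\Phi(\gamma)-\Phi(\gamma0)-\Phi(\gamma1)\enspace.
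\]
Note that $\partial u=\partial v=0$.

A transcript of height $h\ge1$ restricts to transcripts of the three children of
the root, with counts $(v_i,u_i)$. Whenever $i$ denotes a child, $j$ and $k$
denote the other two, and
\[
s_i=u_ju_k,\qquad r_i=u_jv_k+v_ju_k,\qquad \bar s_i=v_jv_k\enspace.
\]
For each $i$, the counts $(V,U)$ of the whole transcript are
\begin{equation}\label{eq:counts}
V=r_iv_i+\bar s_iu_i,\qquad U=s_iv_i+r_iu_i\enspace.
\end{equation}

\section{The Lower Bound}\label{sec:ledger}

\subsection{Types and Steps}

Table~\ref{tab:types} defines seven \emph{types}. Each has counts $(v,u)$, two
numbers $y,\bar y$, a \emph{cap} $\kappa$, and a segment of \emph{prices} in
$\mathbb R^2$. Informally, $\fr$ is an untouched node, and $\I$ is a node known
to have value $1$. A node of type $\pl$ has one child of type $\I$ and two
untouched children. A node of type $\up$ has one child of type $\pl$ and two
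untouched children. A price estimates the remaining work under the values $0$
and $1$. We call $\up,\dn$ \emph{arrows}, and we call $\fr,\up,\dn$
\emph{fresh}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
type&$(v,u)$&$y$&$\bar y$&$\kappa$&prices, for $\theta\in[0,1]$\\\hline
$\fr$&$(1,1)$&$2/3$&$2/3$&$3/4$&$(1,1)$\\
$\up$&$(4,5)$&$4.05$&$1.95$&$4$&$(3.71+0.23\theta,\ 4.129-0.419\theta)$\\
$\dn$&$(5,4)$&$1.95$&$4.05$&$4$&$(4.129-0.419\theta,\ 3.71+0.23\theta)$\\
$\pl$&$(1,2)$&$2$&$0$&$1$&$(0.756+0.2\theta,\ 1.12-0.4\theta)$\\
$\mi$&$(2,1)$&$0$&$2$&$1$&$(1.12-0.4\theta,\ 0.756+0.2\theta)$\\
$\I$&$(0,1)$&$1$&$0$&$0$&$(0,0)$\\
$\Z$&$(1,0)$&$0$&$1$&$0$&$(0,0)$\\\hline
\end{tabular}
\caption{The types.}\label{tab:types}
\end{table}

A \emph{mixture} is a formal nonnegative combination of types. We extend
$v,u,y,\bar y,\kappa$ linearly to mixtures. A \emph{price} of a mixture is the
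corresponding combination of prices of its types. By convexity, a sum of prices
is a price of the sum.

The \emph{dual} of an object, marked with a bar, is obtained by exchanging the
roles of $0$ and $1$. This exchanges $\up$ with $\dn$, $\pl$ with $\mi$, $\I$
with $\Z$, $u$ with $v$, $y$ with $\bar y$, and the two coordinates of each
pair. Every mixture satisfies
\begin{equation}\label{eq:facts}
(u-v/2)^+\le y\le u,\qquad \kappa\le\min(u,v)\enspace,
\end{equation}
and the dual inequalities.

A \emph{step} is one of the following replacements or its dual, applied to any
available amount of a type. The charge $(q_0,q_1)$ is proportional to that
amount.
\[
\begin{array}{|l|l|c|}\hline
\text{step}&\text{replacement}&\text{charge per unit}\\\hline
\text{split }\fr&\fr\to(\up+\dn)/9&(0,0)\\
\text{probe }\fr&\fr\to(\pl+\mi)/3&(0.002,\,0.002)\\
\text{probe }\up&\up\to2\,\pl+\mi&(0.027,\,0)\\
\text{finish }\up&\up\to1.15\,\pl+2.85\cdot\Z+2.7\cdot\I&(0,0)\\
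\text{reveal }\pl&\pl\to\Z+2\cdot\I&(0,0)\\\hline
\end{array}
\]
All steps preserve the counts.

\subsection{Ledgers}

We fix the constant
\begin{equation}\label{eq:e}
e\quad=\quad\frac{6.688/729}{9\lambda/4-153/64}\quad=\quad0.00257169\ldots\enspace,
\end{equation}
whose origin is explained in Section~\ref{sec:pot}.

\begin{definition}
A \emph{ledger} of height $h$ and rate $c$ assigns to each transcript of height
$h$ a mixture $m$ and real numbers $B,A,g$. Writing $C=A+B+eg$, we require the
following.
\begin{enumerate}
\item[(L1)] At the empty transcript, $m=N_h\,\fr$, $A=B=N_h$, and
$g=\frac34N_h$.
\item[(L2)] At every transcript, $m$ has the counts of the transcript,
$0\le g\le\kappa(m)$, and $(B,A)$ is coordinatewise at most some price of $m$.
\item[(L3)] For every query at a transcript $\gamma$, some finite sequence of
steps turns $m(\gamma)$ into $m(\gamma0)+m(\gamma1)$, and its total charge
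$(q_0,q_1)$ satisfies
\[
\partial B+q_0\le cv,\qquad\partial A+q_1\le cu,\qquad
\partial C+q_0+q_1\le c(u+v)\enspace.
\]
\end{enumerate}
\end{definition}

Here $B$ and $A$ are dual to each other, and the data may depend on the order of
the queries. The inductive step is as follows.

\begin{theorem}\label{thm:step}
If there is a ledger of height $h-1$ and rate $c$, then there is a ledger of
height $h$ and rate $c/\lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_0=1+3e/8$. At height $0$, use (L1) before the only query. After it, use
the mixture $\Z$ or $\I$ with $A=B=g=0$. Splitting, finishing, and revealing
turn $\fr$ into $\Z+\I$ without charge, so this is a ledger of rate $c_0$. By
Theorem~\ref{thm:step}, there is a ledger of height $h$ and rate
$c_0\lambda^{-h}$.

For each type, the two coordinates of any price plus $e\kappa$ add up to at most
$2c_0\min(u,v)$. This is an equality for $\fr$, and for the other types it
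follows from $7.839+4e<8$ and $1.876+e<2$. Since $\min(u,v)$ is superadditive,
(L2) gives $C\le2c_0\min(u,v)$ at every transcript.

Now take a deterministic tree $T$. The sum of $u+v$ over its internal nodes is
$2N_h\cost(T)$. The sum of $\min(u,v)$ over its leaves is at most $2N_h\err(T)$.
Adding up the last inequality of (L3) over the internal nodes, we get
\[
c_0\lambda^{-h}\cdot2N_h\cost(T)\quad\ge\quad
C(\emptyset)-\sum_{\text{leaves }\gamma}C(\gamma)\quad\ge\quad
2c_0N_h\,(1-2\,\err(T))\enspace.
\]
This is Eq.~(\ref{eq:dist}).
\end{proof}

\section{The Inductive Step}\label{sec:step}

This section proves Theorem~\ref{thm:step}. We apply the given ledger to each
child $i$ of the root, and write $m_i,B_i,A_i,g_i,C_i$ for its data and
$y_i=y(m_i)$. The construction below is invariant under duality.

\subsection{The Mixture}

Call $\fr,\pl,\mi,\Z,\I$ \emph{basic}. The \emph{expansion} of a mixture
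replaces $\up$ by $3\,\fr+\pl$ and $\dn$ by $3\,\fr+\mi$. It preserves the
counts. There are four \emph{moves} on basic types:
\begin{itemize}
\item \emph{open} $\fr$, which replaces it by $(\pl+\mi)/3$;
\item \emph{reveal} $\fr$, $\pl$, or $\mi$, which replaces it by
$v\cdot\Z+u\cdot\I$.
\end{itemize}
On expansions, every step is a sequence of moves. Splits and probes only open.
Finishing one unit of $\up$ opens $0.45$ units of $\fr$, and then reveals $0.15$
units of $\mi$ and $2.55$ units of $\fr$.

A \emph{cell} is a labelled triple of basic types. It has counts $(V,U)$ given
by Eq.~(\ref{eq:counts}), and an \emph{image}, which is a mixture with these
counts. Up to the order of the three entries, the cells are the following.
\begin{enumerate}
\item The cell $\fr\fr\fr$, with image $3\,\fr$.
\item The \emph{terminal} cells, which contain $\Z$ twice or $\I$ twice. Their
image is $V\cdot\Z+U\cdot\I$.
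\item The \emph{E-cells} and \emph{P-cells} of Table~\ref{tab:cells}, with image
\[
t\,\up+x\,\pl+(V-4t-x)\cdot\Z+(U-5t-2x)\cdot\I\enspace.
\]
In a P-cell, $t=0$ and $x=\min(V,U/2)$.
\item The duals of the E-cells and P-cells.
\end{enumerate}
One triple may thus occur in several cells. The last five columns of the table
are used in Section~\ref{sec:static}.

\begin{table}[p]
\centering\small
\[
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
\text{E-cell}&(V,U)&(t,x)&(\bar\rho,\rho)&\theta&\lambda\cdot\text{price}&D^\circ&\text{surplus}\\\hline
\pl\fr\fr&(4,5)&(1,0)&(9.516,10.930)&0&(9.82,10.933)&4&6.59\\
\pl\pl\fr&(5,8)&(1.09,0.63)&(11.061,13.753)&0&(11.96,13.78)&5&8.21\\
\pl\mi\fr&(7,7)&(1.3,0.07)&(13.409,13.409)&0.65&(13.45,13.43)&6&7.95\\
\pl\pl\pl&(6,12)&(1.4,0)&(12.518,15.005)&0&(13.75,15.30)&6&8.82\\
\pl\pl\mi&(9,12)&(1.7,0)&(15.480,17.295)&0&(16.70,18.58)&8&10.00\\
\pl\mi\mi&(12,9)&(1.7,0)&(17.295,15.480)&1&(17.73,16.70)&8&10.00\\
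\I\pl\fr&(1,3)&(0.094,0.624)&(1.956,2.878)&0&(2.17,2.8783)&1&1.64\\
\I\mi\fr&(2,3)&(0.361,0)&(3.138,3.758)&0&(3.54,3.94)&2&1.82\\
\Z\pl\fr&(3,2)&(0.361,0)&(3.758,3.138)&1&(3.76,3.54)&2&1.82\\
\I\pl\mi&(2,5)&(0.361,0)&(3.050,3.755)&0&(3.54,3.94)&2&1.82\\
\Z\pl\mi&(5,2)&(0.361,0)&(3.755,3.050)&1&(3.76,3.54)&2&1.82\\
\I\pl\pl&(1,4)&(0.2,0)&(1.912,1.507)&0&(1.96,2.18)&1&1.11\\
\Z\mi\mi&(4,1)&(0.2,0)&(1.507,1.912)&0&(1.96,2.18)&1&1.11\\
\I\mi\mi&(4,4)&(0.44,0)&(4.552,4.147)&1&(4.59,4.32)&3&1.66\\
\Z\pl\pl&(4,4)&(0.44,0)&(4.147,4.552)&0&(4.32,4.81)&3&1.66\\
\I\Z\fr&(1,1)&(0.11,0)&(1,1)&0&(1.08,1.20)&1&0.16\\
\I\Z\pl&(1,2)&(0.11,0)&(0.956,1.138)&0&(1.08,1.20)&1&0.16\\
\I\Z\mi&(2,1)&(0.11,0)&(1.138,0.956)&1&(1.14,1.08)&1&0.16\\\hline
\text{P-cell}&&&&&&&\\\hline
\I\fr\fr&(1,2)&(0,1)&(2,2.9655)&0&(2.001,2.9657)&1&1.64\\
\I\pl\fr&(1,3)&(0,1)&(1.956,2.878)&0&(2.001,2.9657)&1&1.64\\
\I\mi\fr&(2,3)&(0,1.5)&(3.138,3.758)&0.4&(3.32,3.81)&2&1.97\\
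\I\pl\pl&(1,4)&(0,1)&(1.912,1.507)&0&(2.001,2.9657)&1&1.64\\
\I\pl\mi&(2,5)&(0,2)&(3.050,3.755)&0&(4.00,5.93)&2&3.29\\
\I\mi\mi&(4,4)&(0,2)&(4.552,4.147)&0.6&(4.63,4.66)&3&2.29\\
\I\Z\fr&(1,1)&(0,0.5)&(1,1)&0&(1.0009,1.48)&1&0.32\\
\I\Z\pl&(1,2)&(0,1)&(0.956,1.138)&0&(2.001,2.9657)&1&1.64\\
\I\Z\mi&(2,1)&(0,0.5)&(1.138,0.956)&0.6&(1.15,1.16)&1&0.32\\\hline
\end{array}
\]
\caption{The cells. The price is that of the image at the given $\theta$. The
values $\bar\rho,\rho$ are rounded up. Prices and surpluses are rounded down.}
\label{tab:cells}
\end{table}

\begin{lemma}\label{lem:moves}
Apply a move to one entry of a cell. The resulting combination of triples can be
distributed among cells so that a sequence of steps turns the old image into the
total new image. The charge is zero, except in the following cases and their
duals.
\begin{enumerate}
\item Revealing $\fr$ next to $\fr\fr$ has charge $(0.006,0.006)$.
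\item Revealing $\pl$ next to $\fr\fr$ or $\mi\fr$ has charge at most
$(0.027,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Counts are preserved, so we only need to match the amounts of the types other
than $\Z$ and $\I$. Terminal cells lead to terminal cells and need no steps.

At $\fr\fr\fr$, opening leads to the E-cell $\pl\fr\fr$ and its dual, and we
split the image. Revealing leads to the P-cell $\I\fr\fr$ and its dual, and we
probe the image.

From a P-cell we go to P-cells and terminal cells. As $\min(V,U/2)$ is
superadditive, the total amount of $\pl$ does not increase, and we reveal the
excess.

At an E-cell, finishing and revealing take $(t,x)$ to any $(t',x')$ with
\begin{equation}\label{eq:reach}
t'\le t\qquad\text{and}\qquad x'+1.15\,t'\le x+1.15\,t\enspace.
\end{equation}
Suppose that we send every resulting nonterminal triple to its E-cell. The
totals $(t',x')$ are then as follows, where a single number means $x'=0$.
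\[
\begin{array}{|c|c|c|c|c|}\hline
\text{E-cell}&\text{open}&\text{reveal }\fr&\text{reveal }\pl&\text{reveal }\mi\\\hline
\pl\fr\fr&(2.39/3,\,0.7/3)&(0.455,\,0.624)&*&\\
\pl\pl\fr&3.1/3&0.64&(0.549,\,1.248)&\\
\pl\mi\fr&3.4/3&0.722&*&(0.816,\,0.624)\\
\pl\pl\pl&&&0.84&\\
\pl\pl\mi&&&1.083&1.08\\
\pl\mi\mi&&&1.08&1.083\\
\I\pl\fr&0.187&0.11&0.11&\\
\I\mi\fr&0.267&0.11&&0.22\\
\Z\pl\fr&0.267&0.11&0.22&\\\hline
\end{array}
\]
For the remaining E-cells, $x'=0$ and $t'\le0.22$, and $t'\le0.11$ if $t\le0.2$.
Condition~(\ref{eq:reach}) holds everywhere except at the two stars and in the
row $\I\pl\fr$. We treat these separately.

At $\I\pl\fr$, send a fraction $0.624$ of each nonterminal outcome to its
P-cell, and the rest to its E-cell. Then $x'\le0.624$ by superadditivity, and
$t'\le0.376\cdot0.187<0.094$. So Eq.~(\ref{eq:reach}) holds.

Revealing $\pl$ in $\pl\fr\fr$ gives two units of $\I\fr\fr$ and one of
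$\Z\fr\fr$. We use the P-cell and its dual, and probe the image $\up$.

Revealing $\pl$ in $\pl\mi\fr$ gives two units of $\I\mi\fr$ and one of
$\Z\mi\fr$. We probe one unit of $\up$, obtaining $0.3\,\up+2.07\,\pl+\mi$. Send
$\Z\mi\fr$ to the dual of the P-cell $\I\pl\fr$. Send $4/3$ units of $\I\mi\fr$
to the P-cell and $2/3$ units to the E-cell. These require
$\frac23(0.361)\,\up+2\,\pl+\mi$, which we reach by finishing and revealing.
\end{proof}

Along each transcript we maintain nonnegative \emph{weights} on the cells, with
ordered entries. The total weight of the cells with triple
$(\tau_1,\tau_2,\tau_3)$ is the product, over $i$, of the amount of $\tau_i$ in
the expansion of $m_i$. Initially all the weight is on $\fr\fr\fr$.

When a variable below child $i$ is queried, we write the steps of that child as
moves. If a move is applied to a fraction of the available amount of $\tau$, we
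apply Lemma~\ref{lem:moves} to the same fraction of every cell with $i$th entry
$\tau$. At the end, we divide the weight of each cell between the two answers,
in the proportion in which the child divides the $i$th entry of that cell. This
maintains the product property.

We define the new mixture $m$ as the weighted sum of the images. It has counts
$(V,U)$, it starts at $3N_{h-1}^3\,\fr=N_h\,\fr$, and it evolves by steps as
(L3) requires.

\subsection{The Potentials}\label{sec:pot}

Define
\begin{align*}
F&=\sum_i(s_iB_i+r_iA_i)-1.12\,u_1u_2u_3+0.18\,y_1y_2y_3\enspace,\\
G&=\sum_iu_ig_jg_k-g_1g_2g_3\enspace,\qquad
G^*=\sum_ir_ig_i+g_1g_2g_3\enspace.
\end{align*}
We also use two trilinear forms $K,K^*$ in $(m_1,m_2,m_3)$. On a triple of types
they are given as follows.
\begin{itemize}
\item If at most one type is fresh, then $K=K^*=0$.
\item If exactly two are fresh, and the other one is in position $i$, then
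$K=0.002\,y_ir_i$ and $K^*=0.002\,(U+V)$.
\item If all three are fresh, then $K^*=0.004\,(U+V)$. For three arrows, $K$
equals $0.478$, $0.588$, $0.772$, or $0.846$, according as the number of $\up$
is $0$, $1$, $2$, or $3$. We extend $K$ to $\fr$ by the rule $\fr=(\up+\dn)/9$.
\end{itemize}
Informally, $F$ is the remaining work when suspending a child is free. The forms
$K,K^*$ add the overhead that is still to be paid. The forms $G,G^*$ add the
extra work due to not knowing the values of the children.

The new potentials are
\begin{align*}
\lambda A&=F+eG+K-\sigma U\enspace,\\
\lambda B&=\bar F+e\bar G+\bar K-\sigma V\enspace,\\
\lambda C&=F+\bar F+eG^*+K^*-\sigma(U+V)\enspace,
\end{align*}
with $\sigma$ chosen below. The relation $C=A+B+eg$ then defines $g$ by
\[
\lambda g=D+L/e,\qquad\text{where}\quad D=G^*-G-\bar G\quad\text{and}\quad
L=K^*-K-\bar K\enspace.
\]
Three arrows have $U+V=540$ if they are all equal, and $U+V=549$ otherwise. In
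both cases $L=0.836$. Hence three fresh types, $\nu$ of which are $\fr$, have
$L=0.836\,(2/9)^\nu$.

At the empty transcript, after dividing by $N_{h-1}^3$, we have
\[
U=V=3,\quad F=\tfrac{119}{15},\quad G=\tfrac{81}{64},\quad D=\tfrac{153}{64},
\quad K=\tfrac{5.404}{729},\quad L=\tfrac{6.688}{729}\enspace.
\]
Eq.~(\ref{eq:e}) says precisely that $D+L/e=\frac94\lambda$. Moreover,
\[
F+eG+K\quad\ge\quad7.9333333+0.0032547+0.0074128\quad>\quad7.944\quad=\quad3\lambda\enspace.
\]
We choose $\sigma>0$ so that $F+eG+K=3\lambda+3\sigma$ here. Then (L1) holds.

The coefficients of $g_i$ in $G$ and $G^*$ are $M=u_jg_k+g_ju_k-g_jg_k$ and
$M^*=r_i+g_jg_k$. Since $0\le g_j\le\min(u_j,v_j)$, and likewise for $k$, they
satisfy
\begin{equation}\label{eq:M}
0\le M\le\min(s_i,r_i),\qquad0\le M^*\le r_i+\min(s_i,\bar s_i)\enspace.
\end{equation}

\subsection{Analysis of Prices and Caps}\label{sec:static}

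The next two lemmas establish (L2). In the rest of the proof we omit the index
from $s_i,r_i,\bar s_i$ when it is clear, and we write $Y=y_jy_k$ and
$\bar Y=\bar y_j\bar y_k$.

\begin{lemma}
The pair $(B,A)$ is at most some price of $m$.
\end{lemma}

\begin{proof}
We first bound $\Psi=F+eG+K$. It is nondecreasing in $A_i,B_i,g_i$, so we
replace these by a price and the cap of $m_i$. By trilinearity, we may then
treat each child as a single type with a given price $(B_i,A_i)$.

We expand the arrows one at a time. The new copies of $\fr$ get the price
$(1,1)$, and we choose a pair of costs for the new $\pl$ or $\mi$ so that $\Psi$
does not decrease. Expanding an arrow in position $i$ has three effects.
\begin{itemize}
\item The cap falls from $4$ to $3.25$, so $eG$ decreases by
$0.75\,eM\le0.002\,r$.
\item The form $K$ decreases by at most $0.007\,r$. With no fresh sibling it
does not change. If only $j$ is fresh, the decrease is at most
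$0.002\,y_k\cdot3.5\,v_j\le0.007\,r$. If both siblings are fresh, we may take
them to be arrows by linearity. Then the decrease is at most $0.233$, while
$r\ge40$.
\item The term $0.18\,y_1y_2y_3$ decreases by $0.009\,Y\le0.009\,s$ if the arrow
is $\up$. If it is $\dn$, the term increases by
$0.009\,Y\ge0.009\,s-0.0045\,r$, by Eq.~(\ref{eq:facts}).
\end{itemize}
It therefore suffices to give $\pl$ the pair $(B_i-2.991,\,A_i-2.991)$, and
$\mi$ the pair $(B_i-3.009,\,A_i-2.9865)$. At the ends of the price segments,
these pairs are $(0.719,1.138)$ and $(0.949,0.719)$ for $\pl$, and
$(1.12,0.7235)$ and $(0.701,0.9535)$ for $\mi$. So whether or not it comes from
an arrow, the contribution $sB_i+rA_i$ of an entry is at most
\[
\begin{array}{ll}
0.756\,s+1.12\,r+\max\{0,\ 0.018(r-2s),\ 0.2(s-2r)\}&\text{for }\pl\enspace,\\[2pt]
1.12\,s+0.756\,r+0.2\,(r-2s)^+&\text{for }\mi\enspace.
\end{array}
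\]

For a triple of basic types, let $\rho$ be the value of $\Psi$ with these
contributions, with $s+r$ for each $\fr$, and with each $g_i$ at its cap. For
example,
\[
\rho(\pl\mi\fr)=(4.116+0.018)+4.508+7-2.24+2.5\,e\le13.409\enspace.
\]
Let $\bar\rho$ be the value of $\rho$ at the dual triple. We have shown that
$\lambda(B,A)$ is at most the weighted sum, over the cells, of
$(\bar\rho-\sigma V,\,\rho-\sigma U)$.

For $\fr\fr\fr$, this pair is $(3\lambda,3\lambda)$. For terminal cells,
$\rho\le0$: it vanishes on $\Z\Z\tau$, $\I\I\fr$, $\I\I\mi$, and $\I\I\Z$, and
it is negative on $\I\I\pl$ and $\I\I\I$. Dually, $\bar\rho\le0$. For each other
cell, Table~\ref{tab:cells} or its dual shows that $(\bar\rho,\rho)$ is at most
$\lambda$ times a price of the image. Adding over the cells proves the lemma.
\end{proof}

\begin{lemma}
We have $0\le g\le\kappa(m)$.
\end{lemma}

\begin{proof}
Put $u_i'=u_i-g_i\ge0$ and $v_i'=v_i-g_i\ge0$. With the counts fixed, the
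coefficient of $g_i$ in $D$ is $g_jg_k+u_j'v_k'+v_j'u_k'\ge0$. Also $D=0$ when
all $g_i=0$, and $L\ge0$ on every triple of types. Hence $g\ge0$.

For the upper bound we must show $D+L/e\le\lambda\kappa(m)$. We raise each $g_i$
to its cap, and by trilinearity we treat each child as a single type. For a
cell, let $D^\circ$ be the value of $D$ at $g_i=\min(u_i,v_i)$. Its
\emph{surplus} is $\lambda\kappa(\text{image})-D^\circ$. The surplus is $2.958$
for $\fr\fr\fr$ and $0$ for terminal cells. The others are listed in
Table~\ref{tab:cells}.

The quantity $\min(u,v)$ is additive under the expansion of a single type. It
therefore suffices to show that the total surplus of the expansion is at least
$L/e$, whichever cells carry its triples. All surpluses are nonnegative, which
settles the case of at most one fresh child.

Suppose that exactly two children $j,k$ are fresh. Let $N$ be the total amount
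of the triples in the expansion that have $\fr$ in position $j$ or $k$. Thus
$N=1$, $4$, or $15$, according as $0$, $1$, or $2$ of these children are arrows.
Up to duality there are two cases.
\begin{itemize}
\item The third child is $\I$. Then $L=0.002\,\bar s\le0.002\cdot\frac53N$, so
$L/e\le1.3\,N$. Each of these triples has surplus at least $1.64$.
\item The third child is $\pl$. Then
$L=0.002\,(s+r+2\bar s)\le0.002\cdot7.1\,N$, so $L/e\le5.6\,N$. Each of these
triples has surplus at least $6.59$.
\end{itemize}

Finally, suppose that all three children are fresh, and $\ell$ of them are
arrows. Then $L/e=3.567375\cdot4.5^\ell$. For $\ell=3$ and $\ell=2$, the total
surplus is at least
\[
27(2.958)+27(6.59)+9(7.95)>325.1\qquad\text{and}\qquad
9(2.958)+6(6.59)+7.95>72.3\enspace,
\]
respectively, which suffices. For $\ell\le1$ we evaluate $D$ at the caps
directly. If $\ell=1$, then $D+L/e\le11.1875+16.06$, while the images have total
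cap $10.75$, and $10.75\,\lambda>28.4$. If $\ell=0$, then equality holds by
Eq.~(\ref{eq:e}).
\end{proof}

\subsection{Analysis of a Query}

It remains to prove the three inequalities of (L3). Consider a query below child
$i$. Let $(q_0,q_1)$ be the charge in the ledger of that child, and let
$(Q_0,Q_1)$ be the resulting charge for $m$. All our forms are linear in the
data of child $i$, and the counts have no drop. Hence
\[
\lambda\,\partial A\quad=\quad(s-M)\,\partial B_i+(r-M)\,\partial A_i+M\,\partial C_i
+0.18\,Y\partial y_i+\partial K\enspace.
\]
By Eq.~(\ref{eq:M}) and (L3) for the child, the first three terms add up to at
most $cU-sq_0-rq_1$. Put $w_0=s+r$ and $w_1=r+\bar s$. The same argument with
$M^*$ gives
\[
\lambda\,\partial C\quad\le\quad c(U+V)-w_0q_0-w_1q_1
+0.18\,(Y\partial y_i+\bar Y\partial\bar y_i)+\partial K^*\enspace.
\]
The drops of $y_i,\bar y_i,K,K^*$ and both charges are sums over the steps of
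the child. So the next lemma gives $\partial A+Q_1\le(c/\lambda)U$ and
$\partial C+Q_0+Q_1\le(c/\lambda)(U+V)$. The inequality for $B$ follows by
duality, and this completes the proof of Theorem~\ref{thm:step}.

\begin{lemma}
Apply one step to a unit amount of a type in $m_i$. Let $(q_0,q_1)$ be its
charge, let $(Q_0,Q_1)$ be the resulting charge for $m$, and let $\Delta$ denote
the increase of a quantity. Then
\begin{align}
sq_0+rq_1+0.18\,Y\Delta y_i+\Delta K&\ \ge\ \lambda Q_1\enspace,\label{eq:one}\\
w_0q_0+w_1q_1+0.18\,(Y\Delta y_i+\bar Y\Delta\bar y_i)+\Delta K^*
&\ \ge\ \lambda(Q_0+Q_1)\enspace.\label{eq:two}
\end{align}
\end{lemma}

\begin{proof}
We multiply both inequalities by $1000$. Let $\alpha$ and $\beta$ denote the
amounts of $\fr$ and $\pl$ in an expansion, and put $a=\alpha_j\alpha_k$ and
$b=\alpha_j\beta_k+\beta_j\alpha_k$. The following table gives the effect of
each step. Its last column comes from Lemma~\ref{lem:moves} and the description
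of steps as moves.
\[
\begin{array}{|l|c|c|}\hline
\text{step}&180\,\Delta y_i&\text{bound on }1000\,\lambda Q_1\\\hline
\text{split, probe }\fr\text{, reveal }\pl&0&0\\
\text{probe }\up&-9&0\\
\text{probe }\dn&9&0\\
\text{finish }\up&171&51.24\,a+10.73\,b\\
\text{finish }\dn&162&40.52\,a\\
\text{reveal }\mi&180&71.5\,(a+b)\\\hline
\end{array}
\]
The values of $\Delta\bar y_i$ and the bounds on $Q_0$ follow by duality. All
terms are now bilinear in $(m_j,m_k)$, so we may assume that both siblings are
single types. Since Eq.~(\ref{eq:two}) is self-dual, we need it for only one
step from each dual pair.

\textbf{Splits and reveals.}
A split changes none of the quantities involved. A reveal has $\Delta K^*=0$ and
$\Delta K\ge0$. Every type satisfies $y\ge0.65\,\alpha+2\beta$, so
$180\,Y\ge76\,a+234\,b\ge71.5\,(a+b)$. This gives both inequalities.

\textbf{No fresh sibling.}
Here $\Delta K=\Delta K^*=a=b=0$. The only negative term arises from probing an
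arrow, and it is covered by $9Y\le27s$ or its dual.

\textbf{Equation (\ref{eq:two}) with a fresh sibling $j$.}
A probe or a finish has $1000\,\Delta K^*=-2(w_0v_i+w_1u_i)$, where $(v_i,u_i)$
are the counts of the type replaced. For probing $\fr$ this gives equality.

For probing $\up$, we need $19w_0-10w_1+9(\bar Y-Y)\ge0$. By linearity we may
take $j$ to be $\up$ or $\dn$. The left side is then, respectively,
\[
131u_k+5v_k+17.55\,\bar y_k-36.45\,y_k\qquad\text{or}\qquad
121u_k-14v_k+36.45\,\bar y_k-17.55\,y_k\enspace.
\]
Both are nonnegative, because $y_k\le u_k$ and $\bar y_k\ge(v_k-u_k/2)^+$.

For finishing $\up$, we need
\begin{equation}\label{eq:finish}
171\,Y+162\,\bar Y\quad\ge\quad8w_0+10w_1+91.76\,a+10.73\,b\enspace.
\end{equation}
Suppose that $k$ is not fresh, and put $\Pi=(u_j+v_j)(u_k+v_k)$. Then
$\min(y_j,\bar y_j)\ge0.21\,(u_j+v_j)$ and $y_k+\bar y_k\ge\frac23(u_k+v_k)$, so
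the left side is at least $22\,\Pi$. Also $w_0,w_1\le\Pi$, $a=0$, and
$b\le\Pi/6$, so the right side is at most $20\,\Pi$. If $k$ is fresh,
Eq.~(\ref{eq:finish}) is checked in the last two rows of Table~\ref{tab:fresh}.

\textbf{Equation (\ref{eq:one}) with exactly one fresh sibling $j$.}
Here $1000\,\Delta K=-2y_k(u_iv_j+v_iu_j)$. We have $s\ge y_ku_j$,
$r\ge y_kv_j$, $a=0$, and $b\le\alpha_jy_k/2$. This settles probing $\fr$. For
probing $\up$, probing $\dn$, and finishing either arrow, we take out the factor
$y_k$. It then suffices that, respectively,
\[
27u_j-9y_j\ge8u_j+10v_j,\qquad27v_j+9y_j\ge10u_j+8v_j,\qquad
162\,y_j\ge18\max(u_j,v_j)+5.4\,\alpha_j\enspace.
\]
These hold for each of the three fresh types.

\textbf{Equation (\ref{eq:one}) with two fresh siblings.}
After the step, $1000\,K$ equals $2r$ times the new value of $y_i$. So
Eq.~(\ref{eq:one}) is an upper bound on the value of $1000\,K$ before the step.
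Table~\ref{tab:fresh} lists these values and the five bounds, and each bound
holds.
\end{proof}

\begin{table}[ht]
\centering\small
\[
\begin{array}{|l|cccccc|}\hline
\text{siblings}&\fr\fr&\up\fr&\dn\fr&\up\up&\up\dn&\dn\dn\\\hline
(s,r)&(1,2)&(5,9)&(4,9)&(25,40)&(20,41)&(16,40)\\
Y&4/9&2.7&1.3&16.4025&7.8975&3.8025\\
(a,b)&(1,0)&(3,1)&(3,0)&(9,6)&(9,3)&(9,0)\\\hline
1000\,K\text{ with }\fr&7.42&36.77&29.96&179.78&151.12&118.45\\
\text{probe: }2s+10r/3&8.66&40&38&183.33&176.66&165.33\\\hline
1000\,K\text{ with }\up&36.77&179.78&151.12&846&772&588\\
\text{probe: }27s+8r-9Y&39&182.7&168.3&847.37&796.92&717.77\\
\text{finish: }171Y+10r-51.24a-10.73b&44.76&387.25&158.58&2679&1267&589.06\\\hline
1000\,K\text{ with }\dn&29.96&151.12&118.45&772&588&478\\
\text{probe: }31r+9Y&66&303.3&290.7&1387&1342&1274\\
\text{finish: }162Y+5.7r-40.52a&42.88&367.14&140.34&2520&1148&479.32\\\hline
\text{right side of Eq.~(\ref{eq:finish})}&145.76&528.01&519.28&1971&1957&1924\\
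\text{left side of Eq.~(\ref{eq:finish})}&148&672.3&659.7&3420&2629&3307\\\hline
\end{array}
\]
\caption{Two fresh siblings. In each of the last four blocks, the first row is
rounded up and is at most the other rows, which are rounded down.}
\label{tab:fresh}
\end{table}

\section{Concluding remarks}\label{sec:end}

We have shown that, under the hard distribution, no decision tree improves on
the algorithm of Magniez \etal{} by more than $0.055\%$ per level. The constants
in our ledger were tuned to $\lambda=2.648$ and leave little room. A
substantially larger base seems to call for more types, and for potentials
adapted to more prior distributions of the value of a subformula. Three
questions remain.
\begin{enumerate}
\item What is the exact growth rate? In particular, is it at least $2.649$?
\item Is the hard distribution a hardest one for $\TMAJ_h$, at least up to a
constant factor?
\item Our potentials follow the order of the queries, so the argument does not
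apply to conical juntas. Can the bound of~\cite{GJ} for that model also be
raised to $2.648^h$?
\end{enumerate}

\end{document}
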